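# Sharp $p$-Wasserstein bounds and moderate deviations without logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the results of Fang and Koike [FK] in three ways.

1. In their $p$-Wasserstein bound for exchangeable pairs, we make the dependence on $p$ and on the dimension additive instead of multiplicative. For sums of independent vectors bounded by $\beta$, this gives the optimal order $\beta(\sqrt d+p)$.
2. Under their one-dimensional exchangeable-pair hypotheses, we prove Cramér's relative error bound with no logarithm.
3. For random vectors with a dependency graph, we prove the rate $n^{-1/2}$ in $\mathcal W_p$ under $p+2$ moments, with a constant linear in $p$. This answers a question of Zhang and Xie.

## 1. Previous work and results

Throughout, $Z\sim N(0,I_d)$, and $\phi$, $\Phi$, $\bar\Phi=1-\Phi$ refer to the standard normal law on $\mathbb R$. We write $|\cdot|$ for the Euclidean (Hilbert–Schmidt) norm of a vector, matrix or tensor, and $|\cdot|_{op}$ for the operator norm. The corresponding $L^p$ norms are $\|\cdot\|_p$ and $\|\cdot\|_{op,p}$, and $p'=p/(p-1)$. The constants $c,C$ and those implicit in $\lesssim$ are absolute. The weight
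$$\rho(\sigma)=\sigma(1+\sigma^2)^{-3/2}$$
satisfies $\rho(\sigma)\le\sigma$ and $\int_0^\infty\rho\,d\sigma=\int_0^\infty\sigma^{-1}\rho\,d\sigma=1$.

### 1.1 Exchangeable pairs

Let $(W,W')$ be an exchangeable pair in $\mathbb R^d$ and put $D=W'-W$. Assume $\mathbb E|D|^4<\infty$, and $\mathbb E|W|^p<\infty$ for the exponents $p$ considered. Fix $\lambda>0$ and a $\sigma$-field $\mathcal G\supset\sigma(W)$, and write $J[\xi]=\lambda^{-1}\mathbb E[\xi\mid\mathcal G]$. Define
$$R=-W-J[D],\quad E=\tfrac12J[DD^\top]-I_d,\quad M=J[|D|^2DD^\top],\quad m=\sup_{|\theta|=1}J[(\theta\cdot D)^4],$$
$$\mathcal R_p(a)=\int_0^\infty\rho(\sigma)\,\big\|R+J[D1_{\{|D|>a\sigma\}}]\big\|_p\,d\sigma .$$
Note that $m\le|M|_{op}\le|M|$. The main theorem of [FK, Theorem 2.1], which builds on Bonis [B1], gives
$$\mathcal W_p(W,Z)\lesssim \mathcal R_p(p^{-1/2})+\sqrt p\,\|E\|_p+p\,d^{1/4}\|M\|_p^{1/2}.\tag{1}$$

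**Theorem 1.** There is a coupling of $W$ with $Z^*\sim N(0,I_d)$ such that, for all $p\ge1$ and $0<a\le1$,
$$\|W-Z^*\|_p\lesssim \mathcal R_p(a)+\|E\|_p+\sqrt p\,\|E\|_{op,p}+a^{-2}d^{1/4}\|M\|_p^{1/2}+p\|m\|_p^{1/2}.\tag{2}$$
Moreover, with $\gamma=1+\|E\|_{op,p}$,
$$\|W-Z^*\|_p\lesssim \|R\|_p+\|E\|_p+\sqrt p\,\|E\|_{op,p}+\big(\gamma d\|M\|_{op,p}\big)^{1/2}+p\|m\|_p^{1/2}.\tag{3}$$

The choice $a=p^{-1/2}$ already implies (1). With $a=1$, powers of $p$ multiply neither the dimension nor a Hilbert–Schmidt norm.

**Corollary 2.** Let $W=\sum_iX_i$ have covariance $I_d$, where the $X_i$ are independent and centered, $|X_i|\le\beta$, and $\beta^2d\le1$. Then
$$\|W-Z^*\|_p\lesssim\beta(\sqrt d+p)\quad\text{for all }p\ge2 .$$
Consequently $\mathbb P\big(|W-Z^*|>C\beta(\sqrt d+t)\big)\le e^{-t}$ for all $t\ge0$. The order $\beta(\sqrt d+p)$ is optimal for $2\le p\le c\beta^{-2}$.

In this setting the last term of (1) can be of order $p\beta\sqrt d$. After work of Zhai [Zh], Eldan–Mikulincer–Zhai [EMZ] and Bonis [B1, B2], Fang, Su, Wang and Wang [FSWW] obtained sharp fourth-moment bounds for independent sums with arbitrary covariance. Their result gives $C_p\beta\sqrt d$ with an unspecified $C_p$. Couplings with exponential tails are known in dimension one [Ri, Za, LaA]. The new point in Corollary 2 is the optimal joint dependence on $p$ and $d$.

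### 1.2 Moderate deviations

Let $d=1$, so that $M=J[D^4]$. Suppose that, for some $A\ge1$ and $\Delta\in(0,1)$,
$$\|R\|_p+\sqrt p\,\|E\|_p+p\|M\|_p^{1/2}\le Ap\Delta\qquad(2\le p\le\Delta^{-2/3}).\tag{4}$$
Then [FK, Corollary 2.1 and Theorem 2.2] give
$$\Big|\frac{\mathbb P(W>x)}{\bar\Phi(x)}-1\Big|\le C_A(1+x)(1+|\log\Delta|+x^2)\Delta\qquad(0\le x\le\Delta^{-1/3}).\tag{5}$$

The logarithm, discussed in [FK, Remark 2.1], cannot be removed using only $\mathcal W_p\lesssim p\Delta$. Indeed, take $a=\Delta\log(1/\Delta)$ and $W=Z1_{\{|Z|>a\}}$. Then $\mathcal W_p(W,Z)\le a^{1+1/p}\le p\Delta$ for all $p$, while $\mathbb P(W>0)=\bar\Phi(a)$.

Earlier logarithm-free theorems for exchangeable pairs assume bounded jumps [CFS, LSX], or exponentially weighted estimates for an additional quantity such as $J[D|D|]$ [Z]. See also [LLL] for other refinements. We need neither assumption.

**Theorem 3.** Let $d=1$, $p\ge2$ and $\delta>0$, and suppose $\mathbb P(M>\delta^2)\le\delta^2e^{-2p}$. Put
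$$\varepsilon=\|R\|_p+\sqrt p\,\|E\|_p+\delta+p^{3/2}\delta^2 .$$
If $\sqrt p\,\varepsilon\le c$, then
$$\Big|\frac{\mathbb P(W>x)}{\bar\Phi(x)}-1\Big|\le C(1+x)\varepsilon\qquad(0\le x\le\sqrt{2p}).$$

For a standardized sum of $n$ random signs, $R=E=0$ and $M=8/n$. Theorem 3 then gives the error $(1+x)/\sqrt n+x^4/n$ for $x\le cn^{1/4}$, beyond the range of (5). Both terms are necessary, the first because of the atoms and the second because of the fourth cumulant.

**Corollary 4.**

(a) Under (4), the right side of (5) can be replaced by $C_A(1+x^3)\Delta$.

(b) Let $(X_{ij})_{i,j\le n}$ be independent with $\mathbb Ee^{|X_{ij}|/b}\le2$, and suppose that $(\mathbb EX_{ij})$ has zero row and column sums. Let $\pi$ be an independent uniform permutation. Put $B_n^2=\operatorname{Var}\sum_iX_{i\pi(i)}$, $W=B_n^{-1}\sum_iX_{i\pi(i)}$ and $\Delta=\sqrt n\,b^2/B_n^2$. Then
$$\Big|\frac{\mathbb P(W>x)}{\bar\Phi(x)}-1\Big|\le C(1+x^3)\Delta\qquad(0\le x\le\Delta^{-1/3}).$$

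Part (b) removes both the logarithm in [FK, Theorem 3.1] and the extra factor $(\sqrt n\,b/B_n)^5$ in the bound of Liu and Zhang [LZ] (see [FK, Remark 3.1]). Taking identically distributed entries within each row recovers Cramér's optimal bound for independent sums.

### 1.3 Dependency graphs

A graph on $\{1,\dots,n\}$ is a *dependency graph* for $(X_i)$ if any two disjoint vertex sets joined by no edge index independent families. Let $N_i$ consist of $i$ and its neighbors, and let $\nu=\max_i|N_i|$.

**Theorem 5.** Let $W=\sum_iX_i\in\mathbb R^d$ have centered summands and covariance $I_d$. Put $L_q=\nu^{q-1}\sum_i\mathbb E|X_i|^q$. For every $p\ge2$,
$$\mathcal W_p(W,Z)\le Cp\,\big(L_3\log(ed)+L_{p+2}^{1/p}\big).$$
In particular, if $\|X_i\|_{p+2}\le b/\sqrt n$ for all $i$, then
$$\mathcal W_p(W,Z)\le Cp\log(ed)\,\frac{\nu^2b^3}{\sqrt n}.$$

The second bound follows from the first because $\nu b^2\ge\mathbb E|W|^2\ge1$. The rate $n^{-1/2}$ and the factor $p$ are optimal, by the example in Section 2.

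The rate $n^{-1/2}$ was known for $d=1$ (Liu and Austern [LiA]) and for $p=1$ (Zhang and Xie [ZX1]). For $d,p\ge2$, [FK, Theorem 5.1] gives $n^{-1/2}\log n$ for bounded summands, under a somewhat weaker notion of local dependence. Under $p+2$ moments, [ZX1, Theorem 2] gives $n^{-1/4}$ for $m$-dependent sequences and leaves the conjectured rate $n^{-1/2}$ open. Related results for Markov chains and martingales are in [ZX2, FKS].

### 1.4 Standard tools

Below, $q\ge2$, and $S=\sum_i\xi_i$ is a sum of independent centered terms.

* **Gaussian inequalities** [Pis, Ja]. For Lipschitz $f$, we have $\operatorname{Var}f(Z)\le\mathbb E|\nabla f(Z)|^2$ and
$$\|f(Z)-\mathbb Ef(Z)\|_q\lesssim\sqrt q\,\|\nabla f(Z)\|_q.\tag{6}$$
A vector $\xi$ with entries in the $k$-th Wiener chaos satisfies $\|\xi\|_q\le q^{k/2}\|\xi\|_2$.
* **Rosenthal's inequality** [Pin]. In a Hilbert space, $\|S\|_q\lesssim\sqrt q\,\|S\|_2+q(\sum_i\mathbb E|\xi_i|^q)^{1/q}$.
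* **Talagrand's inequality** [BLM, Ch. 12]. In a finite-dimensional normed space, if $\|\xi_i\|\le b$, then $(\mathbb E\|S\|^q)^{1/q}\lesssim\mathbb E\|S\|+\sqrt q\,v+qb$. Here $v^2=\sup\mathbb Ef(S)^2$, over linear forms $f$ of norm one.
* **Matrix Bernstein inequality** [Tr]. For symmetric $d\times d$ matrices with $|\xi_i|_{op}\le b$, we have $\mathbb E|S|_{op}\lesssim(|\mathbb ES^2|_{op}\log(ed))^{1/2}+b\log(ed)$.

## 2. Proof of Theorem 1 and Corollary 2

The proof replaces the Hermite series of [B1, FK] by one bounded function, the acceptance ratio of Barker [Ba]. Gaussian concentration can then be used in place of hypercontractivity.

**The coupling.** We use the Föllmer coupling, as in [FKS, FSWW]. Let $B_t$ be a Brownian motion independent of $W$, and let $Y_t=tW+B_t$. The innovation process $N_t=Y_t-\int_0^t\mathbb E[W\mid Y_s]\,ds$ is a Brownian motion, so $Z^*=\int_0^\infty(1+t)^{-1}dN_t$ is standard Gaussian. Integrating $d(Y_t/(1+t))$ gives
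$$W-Z^*=\int_0^\infty(1+t)^{-2}\,\mathbb E[W-B_t\mid Y_t]\,dt.$$
Substitute $t=\sigma^{-2}$, and take $Z$ independent of $(\mathcal G,W')$. Then
$$\|W-Z^*\|_p\le2\int_0^\infty\rho(\sigma)\,\big\|\mathbb E[W-Z/\sigma\mid W+\sigma Z]\big\|_p\,d\sigma.\tag{7}$$

**An exact identity.** Fix $\sigma$ and put
$$Y=W+\sigma Z,\quad s=\frac{|D|}\sigma,\quad u=\frac{D\cdot Z}\sigma,\quad T=\tanh\Big(\frac u2-\frac{s^2}4\Big),\quad k(s)=\mathbb E_Z(1+T),$$
where $\mathbb E_Z$ integrates over $Z$ only. Since $\tanh$ is odd, increasing and 1-Lipschitz, $0\le1-k(s)\le s^2/4$.

Let $\phi_\sigma$ be the density of $\sigma Z$. Then $\phi_\sigma(Y-W')/\phi_\sigma(Y-W)=e^{u-s^2/2}$. Hence, for bounded $h$,
$$\mathbb E_Z[(1+T)h(Y)]=\int h(y)\,\frac{2\phi_\sigma(y-W)\phi_\sigma(y-W')}{\phi_\sigma(y-W)+\phi_\sigma(y-W')}\,dy .$$
This is symmetric in $(W,W')$, while $D$ is antisymmetric. Exchangeability therefore gives
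$$\mathbb E\big[D1_{\{s\le a\}}(1+T)/k(s)\ \big|\ Y\big]=0.$$

Letting $J$ act with $Z$ held fixed, define
$$\psi=\frac u2+1_{\{s\le a\}}\Big(1-\frac{1+T}{k(s)}\Big),\qquad V(Z)=J[D\psi],\qquad R_\sigma=R+J[D1_{\{s>a\}}].$$
We have $J[Du/2]=(I_d+E)Z/\sigma$ and $J[D1_{\{s\le a\}}]=-W-R_\sigma$. Therefore
$$\mathbb E[W-Z/\sigma\mid Y]=\mathbb E[-R_\sigma+EZ/\sigma-V(Z)\mid Y].\tag{8}$$

**Estimating $V$.** Condition on $\mathcal G$. We have $\mathbb E_ZV=0$ and $\nabla V=\sigma^{-1}J[DD^\top\partial_u\psi]$. Here $\partial_u\psi=1/2$ if $s>a$, and $\partial_u\psi=(k-1+T^2)/(2k)$ otherwise. Thus
$$|\partial_u\psi|\lesssim\min(1,\ a^{-2}s^2+u^2),\qquad\|\partial_u\psi\|_{L^2(Z)}\lesssim\min(1,\ a^{-2}s^2).$$

For any weight $f$, the quantity $|J[DD^\top f(D)]|^2$ is the double $J$-integral of $(D\cdot\tilde D)^2f(D)f(\tilde D)$. The kernel $(D\cdot\tilde D)^2$ is nonnegative. So the Poincaré inequality, and Cauchy–Schwarz in $Z$, give
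$$\|V\|_{L^2(Z)}\lesssim\sigma^{-1}\min\big(\sqrt d+|E|,\ a^{-2}\sigma^{-2}|M|\big).\tag{9}$$

Put $F(z)=J[(D\cdot z)^4]^{1/4}$. Testing the symmetric matrix $\nabla V$ on unit vectors and applying Cauchy–Schwarz for $J$ gives
$$|\nabla V|_{op}\lesssim\sigma^{-1}\min\Big(1+|E|_{op},\ \sigma^{-2}\sqrt m\,\big(a^{-2}\sqrt{\operatorname{tr}M}+F(Z)^2\big)\Big).\tag{10}$$
The seminorm $F$ is $m^{1/4}$-Lipschitz, and $\mathbb E_ZF^4=3\operatorname{tr}M$. With $q=p\vee2$, (6) yields
$$\|F^2\|_{L^q(Z)}\lesssim\sqrt{\operatorname{tr}M}+p\sqrt m.$$

Now apply (6) to $|V(Z)|$ and to $|EZ|$, use (9) and (10), and take the $L^p$ norm over $\mathcal G$. Write $\mu=\|m\|_p^{1/2}$ and $\kappa=d^{1/4}\|M\|_p^{1/2}\ge\|\operatorname{tr}M\|_p^{1/2}$. The $L^p$ norm of (8) is at most a constant times
$$\|R_\sigma\|_p+\frac{\|E\|_p+\sqrt p\|E\|_{op,p}}\sigma+\min\Big(\frac{\sqrt d}\sigma,\frac{\|M\|_p}{a^2\sigma^3}\Big)+\sqrt p\,\min\Big(\frac1\sigma,\frac{\mu(a^{-2}\kappa+p\mu)}{\sigma^3}\Big).$$
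Insert this in (7) and use
$$\int_0^\infty\sigma\min(x/\sigma,\ y/\sigma^3)\,d\sigma=2\sqrt{xy}.\tag{11}$$
The two minima contribute at most $2\kappa/a+2\sqrt{p\mu(a^{-2}\kappa+p\mu)}\lesssim a^{-2}\kappa+p\mu$. This proves (2).

For (3), take $a=1$. Bounding $1_{\{s>1\}}$ by $s$ or by $s^3$ and using Cauchy–Schwarz gives
$$|J[D1_{\{s>1\}}]|\le\sqrt d\,\min\big(2(1+|E|_{op})/\sigma,\ |M|_{op}/\sigma^3\big).$$
By (11), $\mathcal R_p(1)\lesssim\|R\|_p+(\gamma d\|M\|_{op,p})^{1/2}$. Also $\kappa^2\le d\|M\|_{op,p}$. ∎

**Proof of Corollary 2.** Resample one of the $n$ summands, chosen uniformly, and take $\lambda=1/n$ and $\mathcal G=\sigma(X_1,\dots,X_n)$. Then
$$R=0,\qquad 2E=\sum_iX_iX_i^\top-I_d,\qquad m\le|M|_{op}\le8\beta^2(1+|E|_{op}).$$
We have $\mathbb E|E|\le\beta\sqrt d$, and matrix Bernstein gives $\mathbb E|E|_{op}\lesssim\beta\sqrt{\log(ed)}$. For any matrix $U$ with $|U|\le1$,
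$$\sum_i\mathbb E(X_i^\top UX_i)^2\le\beta^2\sum_i\mathbb E|UX_i|^2\le\beta^2 .$$
So for $p\le\beta^{-2}$, Talagrand's inequality gives
$$\|E\|_p\lesssim\beta(\sqrt d+\sqrt p),\qquad \|E\|_{op,p}\lesssim\beta\big(\sqrt{\log(ed)}+\sqrt p\big)\lesssim1,$$
and (3) gives the claim. For $p>\beta^{-2}$, Talagrand's inequality and (6) give $\|W\|_p+\|Z^*\|_p\lesssim\sqrt d+\sqrt p+p\beta\le3p\beta$. The tail bound follows from Markov's inequality.

For optimality, take $d$ independent coordinates, each a standardized sum of $k$ copies of a fixed two-point variable with positive skewness. Then $\beta\asymp k^{-1/2}$. Since $W$ lies in a shifted cubic lattice of mesh $\asymp\beta$, we have $\mathcal W_2\gtrsim\beta\sqrt d$, as in [Zh].

Cramér's expansion [Pe, Ch. VIII] gives $\mathbb P(W_1>x)\ge\bar\Phi(x)e^{c\beta x^3}$ for $C\le x\le c/\beta$. Let $C\le p\le c\beta^{-2}$. The quantile coupling, which is optimal on $\mathbb R$, then has $W_1-Z_1\gtrsim\beta p$ on $\{\sqrt p\le Z_1\le\sqrt p+1\}$. This event has probability at least $e^{-Cp}$, so $\mathcal W_p\gtrsim\beta p$. ∎

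## 3. Proof of Theorem 3 and Corollary 4

We derive a self-bounding inequality, in the spirit of Bolthausen [Bo], for a weighted Kolmogorov distance. Put
$$y=\sqrt{2p},\qquad\omega(z)=\phi(|z|\wedge y),\qquad K=\sup_{z\in\mathbb R}\frac{|\mathbb P(W>z)-\bar\Phi(z)|}{\omega(z)}<\infty .$$
Since $\phi(x)\le(1+x)\bar\Phi(x)$ for $x\ge0$, it suffices to prove $K\lesssim\varepsilon$. By continuity, $K$ is unchanged if $>$ is replaced by $\ge$, or $W$ by $-W$. The hypotheses are also invariant under $W\mapsto-W$.

Let $z_*=(y^2+2\log(1/\delta))^{1/2}$ and $a=\Lambda\delta$, where the absolute constant $\Lambda\ge1$ is chosen at the end. If $c$ is small in terms of $\Lambda$, then $az_*\le1$. The implicit constants below do not depend on $\Lambda$. Considering separately the cases $\log(1/\delta)\le y^2$ and $\log(1/\delta)>y^2$ gives
$$\delta^2z_*^2y\lesssim\delta^2y^3+\delta\lesssim\varepsilon.\tag{12}$$

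Fix $0\le z\le z_*$. Let $h_z$ be a nondecreasing $C^2$ function, equal to $0$ on $(-\infty,z]$ and to $1$ on $[z+a,\infty)$, with $|h_z^{(k)}|\lesssim a^{-k}$ for $k=1,2$. Let $f$ be the bounded solution of $f'(w)-wf(w)=h_z(w)-\mathbb Eh_z(Z)$. Put
$$I=[z,z+a],\qquad \bar z=z\wedge y,\qquad q(w)=\min\{1,\ \phi(\bar z)/\phi(w)\}.$$

**Step 1: the Stein solution.** We claim that
$$|f|\lesssim\frac q{1+z},\qquad|f'|\lesssim q,\qquad|f'''|\lesssim z_*^2q\ \text{ off }I,\qquad|f'''|\lesssim a^{-2}\ \text{ on }\mathbb R.\tag{13}$$

Let $\Psi(w)=\Phi(w)/\phi(w)=\int_0^\infty e^{tw-t^2/2}dt$. Then $f=\int_If_v\,h_z'(v)\,dv$, where $f_v(w)=-\bar\Phi(v)\Psi(w)$ for $w\le v$ and $f_v(w)=-\Phi(v)\Psi(-w)$ for $w>v$.

The integral formula gives $0\le\Psi^{(k)}(w)\lesssim(1+w_+)^k/\phi(w_+)$ for $k\le3$. Hence, for $w<v$,
$$|f_v^{(k)}(w)|\lesssim(1+v)^{k-1}\phi(v)/\phi(w_+)\le(1+v)^{k-1}q(w).$$
For $w>v$, we have $q(w)=1$, $|f_v(w)|\lesssim1/(1+v)$ and $|f_v^{(k)}(w)|\lesssim1$. This proves the first three bounds. The last one follows from $az_*\le1$ and, on $I$, from the identity
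$$f'''=(w^3+3w)f+(w^2+2)(h_z-\mathbb Eh_z(Z))+wh_z'+h_z''.$$

**Step 2: the weight.** We have $\mathbb Eq(Z)=2\bar z\phi(\bar z)+2\bar\Phi(\bar z)$. Integration by parts gives
$$|\mathbb Eq(W)-\mathbb Eq(Z)|\le K\int_{-\bar z}^{\bar z}|q'|\phi=K\bar z^2\omega(z).$$
So $\mathbb Eq(W)\lesssim Q:=(1+\bar z)(1+Ky)\omega(z)$. Since $q\le1$ and $Q\ge\phi(y)\gtrsim e^{-p}$,
$$\|q(W)\|_{p'}\lesssim Q^{1-1/p}\lesssim Q.\tag{14}$$

**Step 3: the Stein identity.** The quantity
$$\Xi=D\big(f(W')-f(W)\big)-\tfrac12D^2\big(f'(W)+f'(W')\big)$$
is symmetric in $(W,W')$. Exchangeability gives $\mathbb E[D(f(W)+f(W'))]=0$ and $\mathbb E[D^2f'(W')]=\mathbb E[D^2f'(W)]$. Therefore
$$\mathbb Eh_z(W)-\mathbb Eh_z(Z)=\mathbb E[Rf(W)]-\mathbb E[Ef'(W)]-\frac{\mathbb E\Xi}{2\lambda}.$$
By Hölder's inequality, (13) and (14), the first two terms are $O(\varepsilon(1+Ky)\omega(z))$.

By symmetry, $|\mathbb E\Xi|\le2\mathbb E[|\Xi|1_{\{|W'|\le|W|\}}]$. We always have $|\Xi|\lesssim D^2$. The trapezoid rule also gives $|\Xi|\le D^4\sup|f'''|/12$, with the supremum over the segment from $W$ to $W'$. Suppose $|W'|\le|W|$.

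* If the segment misses $I$, then $|\Xi|\lesssim D^4z_*^2q(W)$, because $q$ is nondecreasing in $|w|$.
* If it meets $I$, then $z\le|W|\le z+a+|D|$ and $|\Xi|\lesssim D^4/\max(a,|D|)^2$.

In both cases,
$$|\Xi|\lesssim D^4\Big(z_*^2q(W)+\frac{1_{\{|W|\ge z\}}}{(a+|W|-z)^2}\Big).\tag{15}$$
Since $\mathbb P(z\le|W|\le z+t)\le(2t+4K)\omega(z)$,
$$\mathbb E\frac{1_{\{|W|\ge z\}}}{(a+|W|-z)^2}=\int_0^\infty\frac{2\,\mathbb P(z\le|W|\le z+t)}{(a+t)^3}\,dt\lesssim\Big(\frac1a+\frac K{a^2}\Big)\omega(z).$$

On the event $\{M\le\delta^2\}\in\mathcal G$, use (15) and condition on $\mathcal G$. On its complement, use
$$\lambda^{-1}\mathbb E[D^21_{\{M>\delta^2\}}]\le2\|1+E\|_2\,\delta e^{-p}\lesssim\delta\omega(z).$$
Together with (12), these estimates give
$$|\mathbb Eh_z(W)-\mathbb Eh_z(Z)|\lesssim\big(\varepsilon(1+Ky)+K\Lambda^{-2}\big)\omega(z).\tag{16}$$

**Step 4: removing the smoothing.** For $0\le z\le z_*$, use the lower bound $\mathbb P(W>z)\ge\mathbb Eh_z(W)$. For the upper bound, use $\mathbb P(W>z)\le\mathbb Eh_{z-a}(W)$ if $z\ge a$. If $z<a$, use $\mathbb P(W>z)\le1-\mathbb P(-W>0)$ and the lower bound for $-W$. A shift by $a$ changes $\omega$ by a factor of at most $e$, and changes $\bar\Phi$ by $O(a\omega(z))$.

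For $z>z_*$, use monotonicity and $\bar\Phi(z_*)\le\delta\phi(y)$. For negative $z$, replace $W$ by $-W$. From (16) we conclude that
$$K\le C_1\big(\Lambda\varepsilon+\varepsilon yK+K\Lambda^{-2}\big)$$
with an absolute constant $C_1\ge1$. Choose $\Lambda^2=4C_1$, and then $c$ so small that $C_1\varepsilon y\le1/4$. This gives $K\lesssim\varepsilon$. ∎

**Proof of Corollary 4.** (a) Let $c_A>0$ be small. If $\Delta>c_A$, then $x$ is bounded and the claim is trivial. If $x>c_A\Delta^{-1/3}$, then $|\log\Delta|\le C_Ax^2$, and (5) suffices.

Otherwise put $p_0=\Delta^{-2/3}$, $p=\max(2,x^2/2)$ and $\delta=eA\Delta$. Markov's inequality with exponent $p_0$ gives
$$\mathbb P(M>\delta^2)\le e^{-2p_0}\le\delta^2e^{-2p}.$$
Also $\varepsilon\lesssim Ap\Delta$ and $\sqrt p\,\varepsilon\le c$. Theorem 3 gives the claim.

(b) We may assume $\Delta<1$. Put $Y_{ij}=X_{ij}/B_n$ and $h=b/B_n$, so that $\Delta=\sqrt n\,h^2$. Since $B_n^2\lesssim nb^2$, we have $h\lesssim\Delta$ and $\Delta^{-2/3}\lesssim n^{1/3}$. Let $2\le p\le\Delta^{-2/3}$.

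The random transposition pair, with $\mathcal G$ generated by the array and $\pi$, satisfies
$$J[f(D)]=\frac1n\sum_{i<j}f\big(Y_{i\pi(j)}+Y_{j\pi(i)}-Y_{i\pi(i)}-Y_{j\pi(j)}\big).$$
It is proved in [FK, §7.2, Steps 2–3] that
$$\|R\|_p+\sqrt p\|E\|_p\lesssim(p\sqrt n+p^{5/2})h^2,$$
and the right side is $O(p\Delta)$.

Replace $W'$ by $W+D1_{\{|D|\le\kappa\}}$, where $\kappa=8h\log n$. This preserves exchangeability. We verify (4) for the new pair. For nondecreasing $f\ge0$,
$$J[f(|D|)]\le\sum_if(4|Y_{i\pi(i)}|)+\frac1n\sum_{i,j}f(4|Y_{ij}|).$$
The last term is an average of $n$ sums along cyclic shifts. It therefore suffices to bound sums $\sum_if(4|Y_i|)$ of $n$ independent terms with $\mathbb Ee^{|Y_i|/h}\le2$.

The sum $S=\sum_i|Y_i|1_{\{|Y_i|>2h\log n\}}$ satisfies $\mathbb Ee^{S/(2h)}\le(1+2/n)^n\le e^2$. So the truncation changes $\|R\|_p$ by at most $C\|S\|_p\lesssim ph\lesssim p\Delta$. It changes $\|E\|_p$ by at most $C\|S^2\|_p\lesssim p^2h^2\lesssim\sqrt p\,\Delta$.

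Finally, take $f(t)=(t\wedge\kappa)^4$. Bernstein's inequality gives, for the new pair,
$$\|M\|_p\lesssim nh^4+p\kappa^4\lesssim\Delta^2.$$
Thus (4) holds with an absolute $A$, and (a) applies. ∎

## 4. A transport lemma

Without exchangeability, Taylor remainders are evaluated at displaced points, and the law of a displaced point need not be comparable to the original law. The next lemma shows that such displacements cost only a moment of their size.

We use the Hamilton–Jacobi approach to Kantorovich duality (see [V, Ch. 5 and 22]), with an averaging in time that regularizes the potentials. For $p=2$, a related comparison with smooth test functions is due to Bołbotowski and Bouchitté [BB].

Let $W$ be bounded and independent of $Z$, let $p\ge2$, and put $F_\sigma=(W+\sigma Z)/\sqrt{1+\sigma^2}$. Let $h$ be bounded and Lipschitz, and set $\nabla h=0$ where it is undefined. We say that a bounded Borel function $A\ge0$ and a number $B\ge0$ *dominate* $h$ if
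$$|\nabla h(x+z)|\le A(x)+B|z|^{p-1}\qquad\text{for all }x,z\in\mathbb R^d.$$

**Lemma 6.** Let $\ell>0$ and $b\ge0$ be integrable functions on $[\sigma_0,\sigma_1]\subset(0,\infty)$. Suppose that
$$|\partial_\sigma\mathbb Eh(F_\sigma)|\le\ell(\sigma)\|A(F_\sigma)\|_{p'}+b(\sigma)B$$
for every $\sigma$ in this interval, whenever $(A,B)$ dominates $h$. Then
$$\mathcal W_p(F_{\sigma_0},F_{\sigma_1})\le44e^2\Big(\int\ell+p\Big(\int b\Big)^{1/p}\Big).$$

*Proof.* Let $\psi$ be bounded and Lipschitz. For $0\le s\le2$, put
$$Q_s(x)=\min_y\{\psi(y)+e^{-ps}|x-y|^p\},$$
and let $r_s(x)$ be the largest value of $|x-y|$ among the minimizers. The function $r$ is bounded and upper semicontinuous. The function $Q$ is bounded and Lipschitz in $(s,x)$, and $Q_2\le Q_s\le\psi$. Keeping a minimizer fixed shows that $\partial_sQ_s(x)=-pe^{-ps}r_s(x)^p$ wherever the derivative exists, and that
$$Q_s(x+z)-Q_s(x)\le e^{-ps}\big((r_s(x)+|z|)^p-r_s(x)^p\big).\tag{17}$$

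*Comparison of two points.* Let $s<s'$, and put $\theta=e^{-p(s'-s)}$, $r=r_s(x+z)$ and $\tilde r=r_{s'}(x)$. Use each of the two minimizers as a competitor in the other problem, and add the two inequalities. This gives
$$(1-\theta)(r^p-\tilde r^p)\le\big[(\tilde r+|z|)^p-\tilde r^p\big]+\theta\big[(r+|z|)^p-r^p\big].$$
Suppose $r^p>2\tilde r^p$ and $r>p|z|$. Then the left side is at least $(1-\theta)r^p/2$, and the right side is at most $2ep|z|r^{p-1}$. Hence, in all cases,
$$r_s(x+z)^{p-1}\le2r_{s'}(x)^{p-1}+\Big(\frac{4ep|z|}{1-\theta}\Big)^{p-1}.\tag{18}$$

*Averaging.* For $0\le\tau\le1$, write $s=\tau+1-v$ and define
$$u_\tau(x)=\int_0^1Q_s(x)\,(p+1)v^p\,dv,\qquad H_\tau(x)=\int_0^1e^{-ps}r_s(x)^p\,(p+1)v^p\,dv .$$
Then $u_0\le\psi$, $u_1\ge Q_2$ and $\partial_\tau u_\tau=-pH_\tau$. The function $H_\tau(x)$ is bounded and continuous in $\tau$. By (17),
$$|\nabla u_\tau(x+z)|\le p\int_0^1e^{-ps}r_s(x+z)^{p-1}(p+1)v^p\,dv.$$

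Apply (18) with $s'=s+v/p$, which corresponds to $\tilde v=(1-1/p)v$. We have
$$1-\theta=1-e^{-v}\ge v/2,\qquad e^{-ps}\le\min(1,\,e\cdot e^{-ps'}),\qquad v^p\,dv\le8\tilde v^p\,d\tilde v.$$
With Hölder's inequality, this yields
$$|\nabla u_\tau(x+z)|\le16ep\,H_\tau(x)^{1/p'}+\frac{p(p+1)}2(8ep|z|)^{p-1}.$$
So $A=44pH_\tau^{1/p'}$ and $B=(44p)^p$ dominate $u_\tau$.

*Conclusion.* Put $L=\int\ell$, $\tau(\sigma)=L^{-1}\int_{\sigma_0}^\sigma\ell$ and $\bar H=\mathbb EH_{\tau(\sigma)}(F_\sigma)$. The density of $F_\sigma$ is a $C^1$ function of $\sigma$ with values in $L^1$, so $(\tau,\sigma)\mapsto\mathbb Eu_\tau(F_\sigma)$ is $C^1$. By the hypothesis and Young's inequality, for almost every $\sigma$,
$$\frac d{d\sigma}\mathbb Eu_{\tau(\sigma)}(F_\sigma)\le\frac{p\ell}L\big(44L\bar H^{1/p'}-\bar H\big)+(44p)^pb\le\frac\ell L(44L)^p+(44p)^pb .$$
Integrating gives
$$\mathbb EQ_2(F_{\sigma_1})-\mathbb E\psi(F_{\sigma_0})\le(44L)^p+(44p)^p\int b.$$
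By Kantorovich duality, the supremum of the left side over $\psi$ is $e^{-2p}\mathcal W_p(F_{\sigma_0},F_{\sigma_1})^p$. ∎

## 5. Proof of Theorem 5

Put $x_i=\nu|X_i|$, so that $L_q=\nu^{-1}\sum_i\mathbb Ex_i^q$. Let $\delta=\max(L_3,L_{p+2}^{1/p})$, which we may assume is finite. Hölder's inequality gives
$$L_q\le\delta^{q-2}\qquad(3\le q\le p+2).\tag{19}$$
A *pair* $(i,j)$ always has $j\in N_i$, and a *triple* $(i,j,k)$ has $j,k\in N_i$.

A graph whose closed neighborhoods have size at most $N$ can be properly colored with $N$ colors. For centered vectors $\xi_a$ with such a dependency graph, Rosenthal's inequality on each color class gives
$$\Big\|\sum_a\xi_a\Big\|_p\lesssim\sqrt p\,\Big(N\sum_a\mathbb E|\xi_a|^2\Big)^{1/2}+p\Big(N^{p-1}\sum_a\mathbb E|\xi_a|^p\Big)^{1/p}.\tag{20}$$

**Step 1: truncation.** Let $\tilde X_i$ be the centered version of $X_i1_{\{x_i\le p^{-1/2}\}}$, and let $\tilde W=\sum_i\tilde X_i$. By (20),
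$$\|W-\tilde W\|_p\lesssim\sqrt p\,(pL_4)^{1/2}+p(pL_{p+2})^{1/p}\lesssim p\delta .$$
Expand both covariance matrices over pairs, and use $x_i1_{\{x_i>p^{-1/2}\}}\le\sqrt p\,x_i^2$. This gives $|\operatorname{Cov}\tilde W-I_d|\lesssim\sqrt p\,L_3$.

The truncation multiplies $L_q$ by at most $2^q$. So we may replace $X_i$ by $\tilde X_i$ and $\delta$ by $8\delta$, and assume (19) together with
$$x_i\le2/\sqrt p,\qquad|\operatorname{Cov}W-I_d|\lesssim\sqrt p\,\delta .$$
Now $W$ is bounded and $L_{2p}^{1/p}\lesssim\delta/\sqrt p$. We must show that $\mathsf w:=\mathcal W_p(W,Z)\lesssim p\delta+pL_3\log(ed)$.

**Step 2: local statistics.** Let $\Theta=\sum_a\xi_a$ be a sum over pairs ($r=2$) or over triples ($r=3$). Suppose that $\xi_a$ is a function of the summands indexed by $a$, and that $|\xi_a|\le\nu^{-r}x_ix_j$, where $i,j$ are the first two entries of $a$. Then
$$\|\Theta-\mathbb E\Theta\|_p\lesssim\sqrt p\,\delta.\tag{21}$$
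Indeed, each vertex lies in at most $r\nu^{r-1}$ tuples, so (20) applies with $N=9\nu^r$. Moreover $\sum_a\mathbb E|\xi_a|^q\le\nu^{r-rq}L_{2q}$. The resulting bound is $\sqrt{pL_4}+pL_{2p}^{1/p}\lesssim\sqrt p\,\delta$.

**Step 3: smooth vector fields.** Fix $\sigma>0$ and put $\eta=\sigma/\sqrt p$. Let $(A,B)$ dominate $h$, and define
$$g(w)=\mathbb E\,\nabla h\Big(\frac{w+\sigma Z}{\sqrt{1+\sigma^2}}\Big),\qquad\alpha(w)=\Big\|A\Big(\frac{w+\sigma Z}{\sqrt{1+\sigma^2}}\Big)\Big\|_{p'},\qquad\bar\alpha=\|\alpha(W)\|_{p'}=\|A(F_\sigma)\|_{p'}.$$
Differentiation and Gaussian integration by parts give
$$\partial_\sigma\mathbb Eh(F_\sigma)=-\rho(\sigma)\,\mathcal S(g),\qquad\mathcal S(g):=\mathbb E[W\cdot g(W)-\operatorname{div}g(W)].\tag{22}$$

The derivative $\nabla^kg$ is obtained by inserting the factor $\sigma^{-k}\mathrm{He}_k(Z)$ in the definition of $g$, where $\mathrm{He}_k$ is the $k$-th Hermite tensor. Contracting a unit tensor of order $k+1$ with $\mathrm{He}_k(Z)$ gives a vector whose $L^p$ norm is at most $\sqrt{k!}\,p^{k/2}$. Hölder's inequality therefore yields
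$$|\nabla^kg(w+z)|\le3\eta^{-k}\big(\alpha(w)+B|z|^{p-1}\big),\qquad k=1,2,3.\tag{23}$$

**Step 4: a first estimate.** Put
$$Y_i=\sum_{j\in N_i}X_j,\qquad Y_i'=\sum_{j\in N_i}X_j1_{\{x_j\le\eta\}},\qquad\bar x_i=\frac1\nu\sum_{j\in N_i}x_j,\qquad\chi_k(t)=\min(t,t^k).$$
Since $X_i$ is centered and independent of $W-Y_i$,
$$\mathcal S(g)=\mathbb E\Big\langle\sum_iX_iY_i^\top-I_d,\ \nabla g(W)\Big\rangle-\sum_i\mathbb E[X_i\cdot e_i],\tag{24}$$
where $e_i=g(W-Y_i)-g(W)+\nabla g(W)Y_i$. By Step 1, (21) and (23), the first term is $O(\sqrt p\,\delta\bar\alpha/\eta)$.

Split the remainder as
$$e_i=\big[g(W-Y_i)-g(W-Y_i')+\nabla g(W)(Y_i-Y_i')\big]+\big[g(W-Y_i')-g(W)+\nabla g(W)Y_i'\big].$$
All segments involved lie within distance $\bar x_i$ of $W$. Use the mean value theorem on the first bracket and Taylor's formula on the second. Jensen's inequality gives $|Y_i'|^k\le\nu^{-1}\sum_{j\in N_i}x_j^k1_{\{x_j\le\eta\}}$. With $\alpha_i=\alpha(W)+B\bar x_i^{p-1}$, we obtain from (23)
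$$|e_i|\lesssim\frac{\alpha_i}\nu\sum_{j\in N_i}\chi_2\Big(\frac{x_j}\eta\Big),\qquad\Big|e_i-\tfrac12\nabla^2g(W)[Y_i',Y_i']\Big|\lesssim\frac{\alpha_i}\nu\sum_{j\in N_i}\chi_3\Big(\frac{x_j}\eta\Big).\tag{25}$$

Multiply the right sides of (25) by $|X_i|$, sum over $i$, and take expectations. For $k=2,3$ respectively, the result is $\mathbb E[\alpha(W)\Theta_k]+Bb_k(\eta)$, where
$$\Theta_k=\nu^{-2}\sum_{(i,j)}x_i\chi_k(x_j/\eta),\qquad b_k(\eta)=\nu^{-2}\sum_{(i,j)}\mathbb E\big[x_i\bar x_i^{p-1}\chi_k(x_j/\eta)\big].$$
Since $\chi_k(t)\le t^k$, we have $\mathbb E\Theta_k\le L_{k+1}/\eta^k$. Since $\chi_k(t)\le t$, (21) applies to $\eta\Theta_k$. Thus
$$\|\Theta_k\|_p\lesssim L_{k+1}/\eta^k+\sqrt p\,\delta/\eta.$$
The case $k=2$ gives
$$|\mathcal S(g)|\lesssim\Big(\frac{\sqrt p\,\delta}\eta+\frac{L_3}{\eta^2}\Big)\bar\alpha+b_2(\eta)B.\tag{26}$$
This estimate holds for every smooth vector field that satisfies (23) for $k=1,2$.

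**Step 5: applying the first estimate again.** Used alone, (26) would produce a factor $\log(1/\delta)$. We remove it by treating the third-order term as a divergence. Related bootstrapping arguments for independent sums appear in [Ra, B2].

Let $\eta\ge\delta$, and put $\mathbf T=\sum_iX_i\otimes Y_i'\otimes Y_i'$ and $T=\mathbb E\mathbf T$. Then $|T|\le L_3\le\delta$, and (21) for triples gives $\|\mathbf T-T\|_p\lesssim\eta\sqrt p\,\delta$. By (24) and the case $k=3$ above,
$$\Big|\mathcal S(g)+\tfrac12\mathbb E\langle T,\nabla^2g(W)\rangle\Big|\lesssim\Big(\frac{\sqrt p\,\delta}\eta+\frac{\delta^2}{\eta^3}\Big)\bar\alpha+b_3(\eta)B .$$

Let $T[v]$ be the matrix obtained by contracting the second index of $T$ with $v$. Define a vector field $\tilde g$ by $v\cdot\tilde g(w)=\langle T[v],\nabla g(w)\rangle$. Then $\operatorname{div}\tilde g=\langle T,\nabla^2g\rangle$, so
$$\mathbb E\langle T,\nabla^2g(W)\rangle=\mathbb E\langle T[W],\nabla g(W)\rangle-\mathcal S(\tilde g).$$

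An optimal coupling of $W$ and $Z$ gives $\|T[W]\|_p\le\|T[Z]\|_p+|T|\mathsf w\le\delta(\sqrt p+\mathsf w)$. So the first term on the right is $O(\delta(\sqrt p+\mathsf w)\bar\alpha/\eta)$. Also $|\nabla^k\tilde g|\le\delta|\nabla^{k+1}g|$, so (26) applies to $(\eta/\delta)\tilde g$. Altogether, for $\eta\ge\delta$,
$$|\mathcal S(g)|\lesssim\Big(\frac{\delta(\sqrt p+\mathsf w)}\eta+\frac{\delta^2}{\eta^3}\Big)\bar\alpha+\Big(b_3(\eta)+\frac\delta\eta b_2(\eta)\Big)B.\tag{27}$$

**Step 6: integration.** Let $\sigma_0=\min(1,\delta\sqrt{p/d})$. Compare $W$ successively with $W+\sigma_0Z$, with $\sqrt{1+\sigma_0^2}\,Z$, and with $Z$. Since $\|Z\|_p\le\sqrt{pd}$,
$$\mathsf w\le2p\delta+\sqrt2\,\mathcal W_p(F_{\sigma_0},Z).\tag{28}$$

We apply Lemma 6 and let $\sigma_1\to\infty$, so that $F_{\sigma_1}\to Z$ in $L^p$. By (22), we may take $\ell$ and $b$ to be $C\rho(\sigma)$ times the coefficients of $\bar\alpha$ and $B$ in (26) or (27). Note that
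$$\rho(\sigma)\,d\sigma\le p\eta\,d\eta,\qquad\int_0^\infty\eta^{-1}\rho(\sigma)\,d\sigma=\sqrt p.$$
Let $c_0\in(0,1)$ be a small absolute constant.

*Case $\sqrt p\,\delta\le c_0$.* Use (26) for $\delta/\sqrt d\le\eta\le\delta$, and (27) for $\eta>\delta$. With a constant independent of $c_0$,
$$\int\ell\lesssim p\delta+pL_3\log d+\sqrt p\,\delta\,\mathsf w .$$
For $x\ge0$, direct integration gives
$$\int_0^\delta\eta\,\chi_2(x/\eta)\,d\eta\le\delta x,\qquad\int_\delta^\infty\big(\eta\,\chi_3(x/\eta)+\delta\chi_2(x/\eta)\big)\,d\eta\le3x^2+\delta x .$$
The weighted AM–GM inequality and Jensen's inequality give $\nu^{-2}\sum_{(i,j)}\mathbb E[x_i\bar x_i^{p-1}x_j^k]\le L_{p+k}$. Hence, by (19),
$$\int b\lesssim p(L_{p+2}+\delta L_{p+1})\lesssim p\delta^p.\tag{29}$$
Lemma 6 and (28) now give
$$\mathsf w\le C\big(p\delta+pL_3\log d+c_0\mathsf w\big).$$
Since $\mathsf w<\infty$, fixing $c_0$ small enough absorbs the last term.

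*Case $\sqrt p\,\delta>c_0$.* Use (26) throughout. Since $\sigma_0\ge c_0/\sqrt d$,
$$\int\ell\lesssim p\delta+pL_3\int_{\sigma_0}^\infty\sigma^{-2}\rho(\sigma)\,d\sigma\lesssim p\delta+pL_3\log(ed).$$
The part of $\int b$ with $\eta\le\delta$ is bounded as before. For $\eta>\delta$, we have $\sigma>c_0$ and $b_2(\eta)\le pL_{p+2}/\sigma^2$. So (29) holds again, and Lemma 6 and (28) complete the proof. ∎

## References

- [Ba] A. A. Barker, Monte Carlo calculations of the radial distribution functions for a proton-electron plasma, *Aust. J. Phys.* 18 (1965).
- [BB] K. Bołbotowski, G. Bouchitté, Kantorovich–Rubinstein duality theory for the Hessian, preprint.
- [Bo] E. Bolthausen, An estimate of the remainder in a combinatorial central limit theorem, *Z. Wahrsch. Verw. Gebiete* 66 (1984).
- [B1] T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, *Probab. Theory Related Fields* 178 (2020).
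- [B2] T. Bonis, Improved rates of convergence for the multivariate central limit theorem in Wasserstein distance, arXiv:2305.14248.
- [BLM] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford, 2013.
- [CFS] L. H. Y. Chen, X. Fang, Q.-M. Shao, From Stein identities to moderate deviations, *Ann. Probab.* 41 (2013).
- [EMZ] R. Eldan, D. Mikulincer, A. Zhai, The CLT in high dimensions: quantitative bounds via martingale embedding, *Ann. Probab.* 48 (2020).
- [FK] X. Fang, Y. Koike, From $p$-Wasserstein bounds to moderate deviations, *Electron. J. Probab.* 28 (2023). Numbering follows the May 2022 version, arXiv:2205.13307.
- [FKS] X. Fang, Y. Koike, Z.-Y. Su, Martingale central limit theorems in $p$-Wasserstein distance, arXiv:2609.11557.
- [FSWW] X. Fang, Z.-Y. Su, J. Wang, X. Wang, Sharp fourth-moment Wasserstein CLT bounds, arXiv:2610.35354.
- [Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge, 1997.
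- [LaA] S. Laha, M. Austern, A novel transport divergence with applications to strong coupling inequalities and efficient concentration inequalities, arXiv:2612.04286.
- [LiA] T. Liu, M. Austern, Wasserstein-$p$ bounds in the central limit theorem under local dependence, *Electron. J. Probab.* 28 (2023).
- [LLL] H.-L. Liu, S.-H. Liu, D. Lu, Refined Cramér-type moderate deviations by Stein's method under dependence, arXiv:2610.29078.
- [LSX] S. Liu, Q.-M. Shao, J. Xu, Cramér-type moderate deviation for double index permutation statistics, arXiv:2603.25459.
- [LZ] S.-H. Liu, Z.-S. Zhang, Cramér-type moderate deviations under local dependence, arXiv:2112.10946.
- [Pe] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
- [Pin] I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, *Ann. Probab.* 22 (1994).
- [Pis] G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Lecture Notes in Math.* 1206 (1986).
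- [Ra] M. Raič, A multivariate central limit theorem for Lipschitz and smooth test functions, preprint, 2018.
- [Ri] E. Rio, Upper bounds for minimal distances in the central limit theorem, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009).
- [Tr] J. Tropp, An introduction to matrix concentration inequalities, *Found. Trends Mach. Learn.* 8 (2015).
- [V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
- [Za] A. Yu. Zaitsev, Estimates of transport distance in the central limit theorem, arXiv:2511.02033.
- [Zh] A. Zhai, A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate, arXiv:1602.05565.
- [ZX1] Y. Zhang, Q. Xie, Wasserstein-$p$ central limit theorem rates: from local dependence to Markov chains, arXiv:2601.08184.
- [ZX2] Y. Zhang, Q. Xie, Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation, arXiv:2609.09480.
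- [Z] Z.-S. Zhang, Cramér-type moderate deviation of normal approximation for unbounded exchangeable pairs, arXiv:1901.09526.
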